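\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\gp{\mathfrak p}
\def\gq{\mathfrak q}
\def\gP{\mathfrak P}
\def\ga{\mathfrak a}
\def\gd{\mathfrak d}
\def\gM{\mathfrak M}
\def\gS{\mathfrak S}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\O{\mathcal O}
\def\PP{\mathcal P}
\def\T{\mathcal T}
\def\Z{\mathcal Z}
\def\LM{\mathsf M}
\def\q{\mathbb Q}
\def\f{\mathbb F}
\def\z{\mathbb Z}
\def\cc{\mathbb C}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\GL{\operatorname{GL}}
\def\Lie{\operatorname{Lie}}
\def\Spec{\operatorname{Spec}}
\def\Spf{\operatorname{Spf}}
\def\tr{\operatorname{tr}}

\title[The complex ball in Siegel space at all primes]
{Embeddings of the complex ball into Siegel space at all primes}
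\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Satake's exterior power maps attach abelian schemes $Y^{(k)}$ to an abelian
scheme of unitary type $(1,n-1)$ in characteristic zero. We construct them over
arbitrary bases, under a condition on the Hodge filtration that is automatic on
flat ones. Thus $Y^{(k)}$ extends to the whole integral model, without
normalization, for every prime, every $CM$ field and polarizations of any
degree. For $0<k<n$ the map to Siegel space is finite, and we find the exact
set of primes at which it can ramify. At such primes we obtain Shimura
varieties whose closure in Siegel space is not normal.
\end{abstract}

\maketitle

\section{Introduction}

Among the embeddings into Siegel space found by Satake~\cite{satake} are those
of the complex ball that come from exterior powers of the standard
representation of $\operatorname{U}(1,n-1)$. We recall what they do to abelian
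varieties. Let $L$ be a $CM$ field with involution $*$ and maximal totally real
subfield $L^+$, and let $n\geq2$. Let $|\Phi^{(0)}|\neq|\Phi^{(n)}|$ be two $CM$
types of $L$, with traces $\Phi^{(0)},\Phi^{(n)}:L\rightarrow\cc$, and put
$\Phi^{(1)}=(n-1)\Phi^{(0)}+\Phi^{(n)}$. Suppose that $Y^{(0)}$ and $Y^{(1)}$
are complex abelian varieties with $\O_L$-operation, the traces on the Lie
algebras being $\Phi^{(0)}$ and $\Phi^{(1)}$. Then for $0\leq k\leq n$
$$
H_1(Y^{(0)},\z)^{\otimes_{\O_L}1-k}\otimes_{\O_L}
\bigwedge\nolimits_{\O_L}^kH_1(Y^{(1)},\z)
$$
is the homology of an abelian variety $Y^{(k)}$. This construction is
transcendental, and one asks whether it survives in mixed characteristic.

B\"ultel~\cite{bueltel} extends $Y^{(k)}$ over the ordinary locus of a smooth
integral model at a prime above $p$. He assumes that the level and the degrees
of the polarizations are prime to $p$, that $|\Phi^{(0)}|$ consists of all
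embeddings inducing a prescribed set of primes above $p$ (which forces these to
be split over $L^+$), and that the members of $|\Phi^{(n)}|-|\Phi^{(0)}|$ induce
distinct primes.

More is known today. At hyperspecial level the extension exists everywhere, by
the extension property of integral canonical models~\cite{kisin,kim}; see
also~\cite{youcis}. At parahoric level one has the functoriality of the
canonical models of Pappas and Rapoport~\cite{shtukas,dhkz,daniels}. These are
flat and normal by construction, and their theory already removes the
ordinarity hypothesis from~\cite{bueltel}. The local analogue of $Y^{(k)}$ for
one-dimensional groups is due to Hedayatzadeh~\cite{hedayatzadeh}. For general
polarizations, however, the level is not parahoric, and the moduli scheme need
not be normal or flat. Good reduction at every point does not settle the matter
either, since purity for abelian schemes fails over very ramified
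bases~\cite{zink}.

Our main result, theorem~\ref{main}, removes all of the hypotheses above. It
constructs $Y^{(k)}$ from polarized abelian schemes $Y^{(0)},Y^{(1)}$ over
\emph{any} base, compatibly with base change and with the expected \'etale, de
Rham and crystalline homology. We only ask that the Hodge filtrations lie in
the flat local model of the general linear group. This is automatic over a base
that is flat over $\z$, and it cannot be omitted in general. So $Y^{(k)}$
extends to every flat model on which $Y^{(0)}$ and $Y^{(1)}$ extend with their
operations and polarizations, whatever the prime, the level or the
singularities.

We then ask whether the extended map to Siegel space is still an embedding. Let
$0<k<n$. For a homomorphism $\tau:\O_L\rightarrow\f_p^{ac}$ let $a_\tau$ be the
number of members of $|\Phi^{(n)}|-|\Phi^{(0)}|$ that reduce to $\tau$, and put
$b_\tau=a_{\tau\circ*}$. Call the prime \emph{exceptional} if
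\begin{equation}
\label{exc}
p\mid\gcd(n,k),\quad\text{and}\quad
a_\tau b_\tau>0\ \text{ or }\ a_\tau\geq n\ \text{ for some }\tau.
\end{equation}
Theorem~\ref{embedding} says that the map is always finite, and that it is
unramified for all degrees of the polarizations if and only if the prime is not
exceptional. In that case it is, at deep enough level, an \'etale covering of a
closed subscheme. No prime allowed in~\cite{bueltel} is exceptional. At
exceptional primes we find Shimura varieties of parahoric level whose closure
in Siegel space is not normal. This contrasts with the result of Xu~\cite{xu}
that normalization is redundant for unramified groups.

Section~\ref{Hodge} collects the facts in characteristic zero. In
section~\ref{model} we define the integral model and treat split primes with
$p$-principal polarizations. That case is parahoric, and only our short proof
of it may be new. In section~\ref{isog} we show that $Y^{(k)}$ is functorial for
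isogenies in characteristic $p$, using the connectedness of $p$-adic period
domains~\cite{gleason}. In section~\ref{extension} we deduce the main theorem by
descent from an auxiliary imaginary quadratic field. Section~\ref{image} is
about the map to Siegel space.

\section{Exterior powers in characteristic zero}
\label{Hodge}

If $T=(T^{(0)},T^{(1)})$ consists of locally free modules of ranks $1$ and $n$
over a commutative ring, we put
$$
T^{(k)}={T^{(0)}}^{\otimes1-k}\otimes\bigwedge\nolimits^kT^{(1)},
$$
and we write $\gamma^{(k)}$ for the map induced by isomorphisms
$\gamma=(\gamma^{(0)},\gamma^{(1)})$. For $0<k<n$ we shall use three elementary
facts.
\begin{itemize}
\item[(E1)] Over a field, $\bigwedge^k\gamma^{(1)}$ is a scalar only if
$\gamma^{(1)}$ is.
\item[(E2)] A line or hyperplane in $T^{(1)}$ is determined by the filtration
that it induces on $\bigwedge^kT^{(1)}$.
\item[(E3)] Over a discretely valued field, if the elementary divisors of
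$\bigwedge^k\gamma^{(1)}$ are all equal, then so are those of $\gamma^{(1)}$.
\end{itemize}

Let $E\subset\cc$ be a number field containing the values of $\Phi^{(0)}$ and
$\Phi^{(n)}$. A \emph{pair} $Y=(Y^{(0)},Y^{(1)})$ over an $E$-scheme consists of
abelian schemes with $\O_L$-operation, with trace $\Phi^{(j)}$ on
$\Lie Y^{(j)}$, and with polarizations $\lambda^{(j)}$ whose Rosati involutions
induce $*$ on $L$. A \emph{quasi-isogeny} $\phi=(\phi^{(0)},\phi^{(1)})$ of pairs
consists of two $L$-linear quasi-isogenies. It need not respect the
polarizations. We write $T_\ell$ and $V_\ell$ for integral and rational Tate
modules, and $H$ for $H_1^{dR}$. Tensor constructions on these are taken over
$\O_L\otimes\z_\ell$, $\O_L\otimes\O_S$, and so on.

Pairs with level structure are parametrized by disjoint unions of the Shimura
varieties of~\cite[section 2]{bueltel}, where the lattices are arbitrary. By
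that section, a pair $Y$ gives rise to an abelian scheme $Y^{(k)}$ with
$\O_L$-operation, and to isomorphisms
$$
t_\ell:(T_\ell Y)^{(k)}\rightarrow T_\ell(Y^{(k)}),\qquad
t_{dR}:H(Y)^{(k)}\rightarrow H(Y^{(k)}).
$$
The second is filtered and horizontal. At each complex point they are the
realizations of one isomorphism of Hodge structures. There is also a
quasipolarization $\lambda^{(k)}$ of $Y^{(k)}$. If the Weil pairings are written
as traces of skew-Hermitian forms $\Psi^{(j)}$, then
\begin{equation}
\label{psi}
\Psi^{(k)}={\Psi^{(0)}}^{\otimes1-k}\otimes\bigwedge\nolimits^k\Psi^{(1)}.
\end{equation}
The description by Hodge structures shows that $Y^{(k)}$, $t_\ell$ and $t_{dR}$
are functorial for quasi-isogenies. It also shows that they commute with
enlarging $L$. Namely, for a $CM$ field $L'\supset L$ we regard
$Y\otimes_{\O_L}\O_{L'}$ as a pair for the traces $\Phi^{(j)}\circ\tr_{L'/L}$,
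polarized by means of the form $\tr_{L'/L}(xy^*)$, and then
$(Y\otimes_{\O_L}\O_{L'})^{(k)}=Y^{(k)}\otimes_{\O_L}\O_{L'}$.

\section{The integral model $\M_l$}
\label{model}

\subsection{Pairs in mixed characteristic}

Fix any prime $\gP|p$ of $\q^{ac}\subset\cc$, with residue field $\f$. Let $\gp$
be the prime of $E$ below it, and put $\O=\O_{E_\gp}$ and $W=W(\f)$. The letter
$K$ denotes a finite extension of the completion of $E_\gp^{nr}$ that contains
the conjugates of $L$. We enlarge it whenever necessary. Recall that an
$\f$-point of a flat $\O$-scheme of finite type lifts to some $\O_K$.

For $j\in\{0,1\}$ consider the Grassmannian of the $\O$-module
$(\O_L\otimes\O)^{\binom nj}$. Let $\LM^{(j)}$ be the closure in it of the
$E_\gp$-variety of $L$-stable subspaces with trace $\Phi^{(j)}$ on the quotient.
It is stable under $\O_L$-linear changes of basis. Pappas and Rapoport prove
that its geometric special fibre is reduced~\cite[section 5]{local1}. Hence it
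is normal, and remains so over $\O_K$.

A \emph{pair} over an $\O$-scheme $S$ is defined as in section~\ref{Hodge}, with
the trace condition replaced by:
\begin{itemize}
\item[($\diamondsuit$)] $H(Y^{(j)})$ is locally free of rank $\binom nj$ over
$\O_L\otimes\O_S$, and in a local basis the kernel of
$H(Y^{(j)})\rightarrow\Lie Y^{(j)}$ is a point of $\LM^{(j)}$.
\end{itemize}
The local freeness only restricts the dimension of $Y^{(j)}$, because the
Dieudonn\'e module of an abelian variety with $\O_L$-operation is free over
$\O_L\otimes W$. The rest is a closed condition. So if $S$ is flat over $\O$,
then ($\diamondsuit$) is equivalent to the trace condition on $S[\frac1p]$. In
particular the smooth model of~\cite{bueltel} carries a pair.

We have $\LM^{(0)}=\Spec\O$, and the Hodge filtration of $Y^{(0)}$ is
$JH(Y^{(0)})$ for a fixed ideal $J\subset\O_L\otimes\O$ with $JJ^*=0$. By
Grothendieck-Messing theory $Y^{(0)}$ therefore deforms uniquely, together with
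its polarization and all $\O_L$-linear homomorphisms. Lifting to characteristic
zero, we see that $\ker\lambda^{(0)}=Y^{(0)}[\gd]$ for a locally constant ideal
$\gd\subset\O_L$.

Fix $\gd$ and $d=\deg\lambda^{(1)}$. For $l\geq3$ prime to $p$, let $\M_l$
classify such pairs together with $\O_L/l$-bases of the $Y^{(j)}[l]$. This
$\O$-scheme is finite over a product of two Siegel moduli schemes, and its
generic fibre is smooth. Every pair comes, \'etale locally, from some $\M_l$.

Let $\A_l$ be the moduli scheme over $\O$ of abelian schemes of dimension
$[L^+:\q]\binom nk$ with a polarization of any degree and a basis of the
$l$-torsion. We fix a multiple of $\lambda^{(k)}$ that is a polarization,
independently of $l$. With the basis supplied by the $t_\ell$ we get
$$
g^{(k)}:\M_l[\tfrac1p]\rightarrow\A_l.
$$

For an abelian variety over $\f$ let $D$ denote the dual of $H^1_{cris}$, with
its Frobenius. For an abelian scheme $A/\O_K$ we identify $H(A)\otimes K$ with
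$D(A_\f)\otimes_WK$ as in~\cite{ogus}. A quasi-isogeny of special fibres lifts
to $\O_K$ if and only if it respects the Hodge
filtrations~\cite[Theorem 3.15]{ogus}.

\begin{lem}
\label{points}
Let $Y$ be a pair over $\O_K$. Then $(Y_K)^{(k)}$ extends to an abelian scheme
$Y^{(k)}$ over $\O_K$. The map $t_{dR}$ restricts to an isomorphism
$H(Y)^{(k)}\cong H(Y^{(k)})$, and to an isomorphism
$$
t_{cris}:D(Y_\f)^{(k)}\rightarrow D(Y^{(k)}_\f)
$$
that commutes with Frobenius and agrees with $D_{cris}(t_p)$.
\end{lem}

\begin{proof}
Good reduction follows from $t_\ell$ and the criterion of
N\'eron-Ogg-Shafarevich. Since $t_p$ and $t_{dR}$ are components of a Hodge cycle
on an abelian variety, the $p$-adic comparison isomorphism carries one to the
other (Blasius and Wintenberger, see~\cite[5.6.3]{moonen}). It remains to
compare lattices.

Let $\gM$ be Kisin's tensor functor from lattices $T$ in crystalline
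representations to finite free modules over $\gS=W[[x]]$
\cite[Theorem 1.2.1]{kisin}. Over a faithfully flat extension of $\gS_{(p)}$ it
becomes isomorphic to the extension of scalars of $T$. Moreover
$\varphi^*\gM(T)$ specializes to lattices in $D_{cris}$ and $D_{dR}$ of
$T[\frac1p]$. For $T=T_pA$ these lattices are $D(A_\f)$ and $H(A)$, for all $p$
\cite[Theorem 2.12]{kim}.

So it suffices to see that $\gM$ commutes with tensor products and exterior
powers over $\O_L$. If $\O_L$ acts on $T$, then $\gM(T)$ is a maximal
Cohen-Macaulay module over the regular ring $\O_L\otimes\gS$, hence projective.
The surjection $T^{\otimes k}\rightarrow\bigwedge^k_{\O_L}T$ induces a map
$\bigwedge^k_{\O_L\otimes\gS}\gM(T)\rightarrow\gM(\bigwedge^k_{\O_L}T)$ of free
$\gS$-modules. It is bijective over $\gS_{(p)}$ by the above. It is bijective
over $\gS[\frac1p]$, where both sides are cut out of $\gM(T)^{\otimes k}$ by the
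same idempotent. Its determinant is therefore a unit. The same argument applies
to $\otimes_{\O_L}$.
\end{proof}

\subsection{Split pairs}
\label{splitpairs}

Suppose that all primes of $L^+$ above $p$ split in $L$, and write the set of
primes of $L$ above $p$ as $\pi\sqcup\pi^*$. We then call a pair \emph{split} if
its polarizations have degree prime to $p$. Any pair for such an $L$ is
isogenous to a split one: divide $Y^{(j)}$ by the $\pi^*$-primary part of
$\ker\lambda^{(j)}$. This keeps $Y^{(j)}[\pi^\infty]$ and replaces
$Y^{(j)}[\pi^{*\infty}]$ by the Serre dual of $Y^{(j)}[\pi^\infty]$. Duality
exchanges the two factors of
$\LM^{(j)}=\LM^{(j)}_\pi\times\LM^{(j)}_{\pi^*}$, as it does so generically.
Hence ($\diamondsuit$) need only be checked on the $\pi$-part.

By Serre-Tate theory, deforming a split pair amounts to deforming
$Y[\pi^\infty]$ with its operation, subject to ($\diamondsuit$). By
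\cite[chapter 3]{rapoport} the complete local rings of $\M_l$ are then
isomorphic to those of $\LM^{(1)}_\pi$, by isomorphisms that induce the
Grothendieck-Messing identification on tangent spaces. So for split pairs
$\M_l$ is flat and normal.

\begin{lem}
\label{split}
For split pairs, $Y^{(k)}$ extends to $\M_l$ together with its operation,
$\lambda^{(k)}$, $t_{dR}$ and the $t_\ell$ for $\ell\neq p$.
\end{lem}

\begin{proof}
We take the closure of a graph as in~\cite[Theorem 5.4]{bueltel}, but bound its
fibres differently. Let $S$ be a connected component of $\M_l$, and let
$\Gamma\subset S\times\A_l$ be the closure of the graph of $g^{(k)}$. At a
discrete valuation of the function field with centre on $S$ the representation
$(T_\ell Y)^{(k)}$ is unramified, so $Y^{(k)}$ has good reduction. By the
valuative criterion $\Gamma\rightarrow S$ is proper.

Let $s\in S(\f)$. Every $\f$-point of the fibre $\Gamma_s$ lifts to
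$\Gamma(\O_K)$. By lemma~\ref{points}, all abelian varieties parametrized by
$\Gamma_s(\f)$ have Dieudonn\'e module isomorphic to $D(Y_s)^{(k)}$. Let $C$ be a
complete smooth connected curve mapping to $\Gamma_s$, and $B/C$ the resulting
abelian scheme. By Zarhin's trick $(B\times B^\vee)^4$ has a principal
polarization. Its classifying map lands in one Ekedahl-Oort stratum, and these
strata are quasi-affine~\cite{oort}. So $(B\times B^\vee)^4$ is constant, and so
is its direct factor $B$, with polarization and level structure. Thus
$\Gamma_s$ is finite. As $S$ is normal, Zariski's main theorem gives
$\Gamma=S$.

The operation and the $t_\ell$ extend by normality. In local bases, the entries
of $t_{dR}$ and of its inverse are integral at all $\O_K$-points, by
lemma~\ref{points}. Hence they have no poles along the special fibre.
\end{proof}

By normality the extension is equivariant for changes of the level structure.
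By descent and pull back we obtain $Y^{(k)}$ for split pairs over any base.

\section{Isogenies in the special fibre}
\label{isog}

\subsection{Homomorphisms}

The following lemma adapts arguments of Grothendieck~\cite{grothendieck}. We
call a morphism of sheaves $V_\ell A\rightarrow V_\ell B$ \emph{algebraic} if it
comes from $\Hom(A,B)\otimes\q$.

\begin{lem}
\label{hom}
Let $A,B$ be polarized abelian schemes over $S$, and $\ell\neq p$. A morphism
$f:V_\ell A\rightarrow V_\ell B$ is algebraic in each of these cases:
\begin{itemize}
\item[(a)] $S$ is connected and of finite type over $\f$, and $f$ is algebraic
at one closed point.
\item[(b)] $S$ is of finite type over $\O$ with reduced generic fibre, and $f$
is algebraic on the generic fibre and at all $\f$-points.
\end{itemize}
\end{lem}

\begin{proof}
We first show that $f$ is algebraic at the generic points of $S$. In case (a),
normalize an irreducible component through the given point, and descend it to a
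finite field over which a point above the given one, and the homomorphism
there, are defined. Then $f$ commutes with the geometric fundamental group and
with the Frobenius of that point, hence with the whole fundamental group. By the
theorem of Tate, Zarhin and Mori~\cite[XII.2.5]{moret}, $f$ lies in
$\Hom\otimes\q_\ell$ at the generic point. Specialization of homomorphisms is
injective and $f$ specializes to a rational element, so $f$ is rational. It is
then algebraic at all points of this component, and we pass on to the next one.
In case (b) apply this to $S_\f$, and use that $f$ is Galois invariant.

A multiple of $f$ now comes from a homomorphism over the normalization
$\tilde S$ of $S_{red}$. Let $T$ be the image of $\tilde S$ in the scheme
$\underline{\Hom}(A,B)$, which is separated and unramified over $S$. Then $T$ is
finite and unramified over $S$. Each geometric fibre is a single point, since a
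homomorphism is determined by its effect on $V_\ell$. So $T\rightarrow S$ is a
closed immersion, and we have a homomorphism over $S_{red}$.

The nilradical of $\O_S$ is killed by a power of $p$. So for large $m$ the
scheme $S$ is the schematic union of $S_{red}$ and $S\otimes\z/p^m$. By
Drinfeld's rigidity lemma~\cite[1.1.3]{katz}, a multiple of our homomorphism
lifts from $S_{red}\otimes\z/p^m$ to $S\otimes\z/p^m$. The two homomorphisms
glue.
\end{proof}

\subsection{Period domains}

The use of period domains to move through an isogeny class is borrowed from
\cite{lim}. The next statement is also related to Milne's rationality
conjecture, whose recently announced proof (see~\cite{milne}) we do not use.

\begin{thm}
\label{functor}
Let $Y,Z$ be pairs over $\O_K$, and let $\phi:Y_\f\rightarrow Z_\f$ be a
quasi-isogeny. There is a unique quasi-isogeny
$\phi^{(k)}:Y^{(k)}_\f\rightarrow Z^{(k)}_\f$ which induces $(V_\ell\phi)^{(k)}$
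for all $\ell\neq p$, and $D(\phi)^{(k)}$, via $t_\ell$ and $t_{cris}$.
\end{thm}

\begin{proof}
Uniqueness is clear. Call $\phi$ \emph{good} if $\phi^{(k)}$ exists. Composites
and inverses of good quasi-isogenies are good, and so are those that lift to
$\O_K$. Since $\phi^{(0)}$ always lifts, we may assume $Y^{(0)}=Z^{(0)}$ and
$\phi^{(0)}=1$.

\emph{Step 1: the primes of $L^+$ above $p$ split in $L$, and $\phi^{(1)}$
respects the polarizations.} We may assume that $Y$ and $Z$ are split. Let $\N$
be the Rapoport-Zink space over $\O_K$ of Barsotti-Tate groups with
$\O_L$-operation, of the signature of $Y^{(1)}[\pi^\infty]$, equipped with a
quasi-isogeny from $Y^{(1)}_\f[\pi^\infty]$. It is of $EL$ type. The period map
from $\N^{rig}$ to the flag variety is \'etale~\cite[chapter 5]{rapoport}. Its
image is the admissible locus, an open subspace of the adic flag variety, and
this is geometrically connected~\cite[Theorem 1.1]{gleason}.

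Cover $\N^{rig}$ admissibly by connected affinoids $U$, each the generic fibre
of some $\Spf R\rightarrow\N$ with $R$ flat and topologically of finite type
over $\O_K$. Modify $Y^{(1)}_\f\times\Spec R/p$ by the universal quasi-isogeny on
the $\pi$-part, and by its inverse dual on the $\pi^*$-part. The theorem of
Serre-Tate and Grothendieck's existence theorem then give a split pair $Y_R$
over $R$. It comes with a quasi-isogeny
$\rho:Y_\f\times\Spec R/p\rightarrow Y_{R/p}$ that respects polarizations. For
classical points of $\N^{rig}$ write $x\sim y$ if $\rho_y\rho_x^{-1}$ is good for
the pairs $Y_x,Y_y$. Both $(Y,1)$ and $(Z,\phi)$ occur among the $(Y_x,\rho_x)$,
up to quasi-isogeny over $\O_K$. So we must show that all points are equivalent.

We claim that this holds within each $U$. Fix $x\in U$ with specialization
$\bar x$. The quasi-isogeny
$\eta=\rho\rho_x^{-1}:Y_{\bar x}\times\Spec R/p\rightarrow Y_{R/p}$ is the
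identity at $\bar x$. The abelian scheme $Y_R^{(k)}$ exists by
lemma~\ref{split}, and $\Spec R/p$ is connected. By lemma~\ref{hom}(a),
$(V_\ell\eta)^{(k)}$ comes from a quasi-isogeny
$$
\eta':Y^{(k)}_{\bar x}\times\Spec R/p\rightarrow Y^{(k)}_{R/p}.
$$
As $\eta'$ is the identity at $\bar x$, it does not depend on $\ell$. By the
functoriality of crystalline cohomology, $\eta$ and $\eta'$ give horizontal
trivializations of $H(Y_R)[\frac1p]$ and $H(Y_R^{(k)})[\frac1p]$. Since $t_{dR}$
is horizontal and $U$ is smooth and connected, its matrix in these
trivializations is constant, equal to that of $t_{cris}$ at $x$. Evaluating at
$y\in U$, we find that $\eta'_{\bar y}$ induces $D(\eta_{\bar y})^{(k)}$ as well.
So $x\sim y$.

Two points with the same period are also equivalent, because then
$\rho_y\rho_x^{-1}$ lifts. The images of the $U$ form an open covering of the
admissible locus. If two of them meet, then the fibre product of the two
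affinoids over the flag variety is non-empty, and so has a classical point.
Connectedness finishes step 1.

\emph{Step 2: the primes of $L^+$ above $p$ split in $L$, and $Y=Z$.} Put
$C=\End^0_L(Y^{(1)}_\f)$. Sending $\beta$ to $1\otimes\bigwedge^k\beta$ is a
polynomial map of $L$-vector spaces
$$
C\rightarrow\Bigl(\prod_{\ell\neq p}\End_L(V_\ell Y^{(k)}_\f)\times
\End_L(D(Y^{(k)}_\f)[\tfrac1p])\Bigr)\Big/\End^0_L(Y^{(k)}_\f).
$$
By step 1 it vanishes at the unitary elements $(1-\xi)(1+\xi)^{-1}$, where $\xi$
is skew for the Rosati involution. The skew elements are an $L^+$-form of $C$,
and the Cayley transform is birational. So these unitary elements are Zariski
dense in the affine $L$-space $C$, and the map vanishes identically.

\emph{Step 3: the general case.} We may replace $L$ by a larger $CM$ field $L'$.
Indeed, if $\phi\otimes1$ is good, we recover $\phi^{(k)}$ by composing with the
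maps given by $L\subset L'$ and by an $L$-linear retraction $L'\rightarrow L$.

Write the pull back of the polarization of $Z^{(1)}_\f$ as
$\lambda^{(1)}\circ\alpha$, with $\alpha\in C$. Then $\alpha$ is symmetric, and
$\q[\alpha]$ is a product of totally real fields in which $\alpha$ is totally
positive. So $\alpha$ has a square root $\beta\in\q[\alpha]\otimes F$ for some
totally real field $F$. Let $L'$ be the compositum of $L$, $F$, and an imaginary
quadratic field in which $p$ splits. Over $L'$ the element $\beta$ is symmetric,
so $\phi^{(1)}\beta^{-1}$ respects the polarizations. It is good by step 1, and
$\beta$ is good by step 2.
\end{proof}

Taking $\phi=1$, we see that for a split pair over $\f$ the isomorphism
$t_{cris}$ does not depend on the choice of a lift.

\section{The extension theorem}
\label{extension}

We make no assumption on $L$, $p$, $\gd$ or $d$.

\begin{thm}
\label{main}
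Let $0\leq k\leq n$. To every pair $Y$ over an $\O$-scheme $S$ one can attach an
abelian scheme $Y^{(k)}$ over $S$, with $\O_L$-operation and quasipolarization
$\lambda^{(k)}$. The construction commutes with isomorphisms and base change,
agrees with that of section~\ref{Hodge} over $S[\frac1p]$, and has these
properties:
\begin{itemize}
\item[(a)] There are isomorphisms $t_\ell$, for $\ell\neq p$, and $t_{dR}$ over
all of $S$, and \eqref{psi} holds on $V_\ell$.
\item[(b)] For $S=\Spec\f$ there is an isomorphism
$t_{cris}:D(Y)^{(k)}\rightarrow D(Y^{(k)})$. Every quasi-isogeny
$\phi:Y\rightarrow Z$ of pairs over $\f$ induces a quasi-isogeny $\phi^{(k)}$
with realizations $(V_\ell\phi)^{(k)}$ and $D(\phi)^{(k)}$.
\item[(c)] Let $\phi:Y\rightarrow Z$ be a prime-to-$p$ quasi-isogeny of pairs over
an artinian local ring with residue field $\f$. Then $\phi_\f^{(k)}$ lifts to a
prime-to-$p$ quasi-isogeny $Y^{(k)}\rightarrow Z^{(k)}$.
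\end{itemize}
\end{thm}

\begin{proof}
Choose an imaginary quadratic field $Q$ in which $p=\gq\bar\gq$ splits, with
discriminant prime to that of $L$. (Such auxiliary fields are familiar from the
theory of Shimura curves~\cite{carayol}.) Then $L'=L\otimes Q$ is a $CM$ field
with $\O_{L'}=\O_L\otimes\O_Q$. Let $\pi$ be the set of its primes above $\gq$.
Divide $Y\otimes\O_Q$ by the $\bar\gq$-primary parts of the kernels of its
polarizations. As in subsection~\ref{splitpairs}, the result is a split pair $Y'$
for $L'$, and
$$
Y'[\gq^\infty]=Y[p^\infty].
$$
So ${Y'}^{(k)}$ exists over $S$, and
$T_\ell({Y'}^{(k)})=(T_\ell Y)^{(k)}\otimes\O_Q$ for $\ell\neq p$. Let $c_\ell$ be
the involution of this sheaf given by conjugation on $\O_Q$.

We claim that the $c_\ell$ come from one quasi-endomorphism $c$ of
${Y'}^{(k)}$. Such a $c$ is unique, so by descent we may assume $S=\M_l$. On the
generic fibre $c$ exists, since there ${Y'}^{(k)}$ is isogenous to
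$Y^{(k)}\otimes\O_Q$. Let $s\in S(\f)$. The pair $Y_s$ need not lift to
characteristic zero, but the split pair $Y'_s$ has a lift $Z$ over $\O_K$. Let
$\bar Z$ be $Z$ with the operation twisted by the non-trivial automorphism of
$L'/L$. This automorphism preserves the traces, so $\bar Z$ is a pair, and
$\bar Z^{(k)}$ is $Z^{(k)}$ with the twisted operation. Conjugation on
$Y_s\otimes\O_Q$ is an $L'$-linear quasi-isogeny $Z_\f\rightarrow\bar Z_\f$.
Theorem~\ref{functor} turns it into the required $c$ at $s$. The claim now
follows from lemma~\ref{hom}(b).

The involution $c$ is $L$-linear and $Q$-antilinear, as one checks on $V_\ell$.
Put $\G={Y'}^{(k)}[\gq^\infty]$. Then $c$ maps $\G$ quasi-isogenously to
${Y'}^{(k)}[\bar\gq^\infty]$. Let $B\rightarrow{Y'}^{(k)}$ be the $p$-power
quasi-isogeny of abelian schemes whose effect on Barsotti-Tate groups is
$$
(1,c):\G\times\G\rightarrow{Y'}^{(k)}[p^\infty].
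$$
The ring $\O_L$ acts on $B$, and $Q\oplus Qc=\End_\q(Q)$ acts by
quasi-endomorphisms commuting with it. The order $\End_\z(\O_Q)$ preserves
$T_\ell B=(T_\ell Y)^{(k)}\otimes\O_Q$ for $\ell\neq p$. It also acts on
$B[p^\infty]=\G\times\G$, because its completion at $p$ is generated by the two
projections and by $c$, which exchanges the factors. So this order, a ring of
$2\times2$ matrices over $\z$, acts on $B$.

We define $Y^{(k)}\subset B$ as the image of a projector of $\O_Q$ onto $\z$. It
is a direct factor of $B$, hence an abelian scheme with $\O_L$-operation, and
$$
B=Y^{(k)}\otimes\O_Q,\qquad T_\ell(Y^{(k)})=(T_\ell Y)^{(k)},\qquad
Y^{(k)}[p^\infty]=\G.
$$
Over $S[\frac1p]$ it is quasi-isogenous to the abelian scheme of
section~\ref{Hodge} with the same Tate modules at all primes, so the two agree.
For $\lambda^{(k)}$ take half the pull back of the quasipolarization of
${Y'}^{(k)}$. It satisfies \eqref{psi}, because the skew-Hermitian forms of $Y'$
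are those of $Y$ extended to $L'$.

The $\gq$-parts of $H$ and $D$ of $Y'$ and ${Y'}^{(k)}$ are $H$ and $D$ of $Y$ and
$Y^{(k)}$. This gives $t_{dR}$ and $t_{cris}$. A quasi-isogeny $\phi$ over $\f$
gives one from $Y'$ to $Z'$. These pairs lift, so theorem~\ref{functor} gives one
from ${Y'}^{(k)}$ to ${Z'}^{(k)}$. It commutes with $Q$ and $c$, as one sees on
$V_\ell$, and so has the form $\phi^{(k)}\otimes1$. This proves (a) and (b).

For (c), let $R$ be the universal deformation ring of the split pair $Y'_\f$. It
is normal and flat, and it classifies the deformations of $Y_\f[p^\infty]$
subject to ($\diamondsuit$). So $\phi_\f$ identifies $R$ with the corresponding
ring for $Z'_\f$, and gives an isomorphism
$Y'_R[\gq^\infty]\cong Z'_R[\gq^\infty]$ of universal objects. By means of $t_p$
we get ${Y'_R}^{(k)}[\gq^\infty]\cong{Z'_R}^{(k)}[\gq^\infty]$ over
$R[\frac1p]$. By Tate's theorem~\cite[Theorem 4]{tate} this extends to $R$.
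Restricting to an $\O_K$-point and applying $D_{cris}$, we see that it induces
$D(\phi_\f)^{(k)}$ on the closed fibre. Hence it lifts $\phi_\f^{(k)}[p^\infty]$.
Now $Y$ and $Z$ define the same point of $\Spec R$, and the theorem of Serre-Tate
concludes the proof.
\end{proof}

After enlarging the chosen multiple of $\lambda^{(k)}$ if necessary, we obtain
$$
g^{(k)}:\M_l\rightarrow\A_l.
$$
On the closure of the generic fibre this is the only possible extension. In
particular, for split pairs it is the one of lemma~\ref{split}.

\begin{rem}
One cannot replace ($\diamondsuit$) by the determinant condition of Kottwitz.
Let $L$ be imaginary quadratic and ramified at $p$, and let $n=4$. For an
ordinary elliptic curve $C$ over a large finite field $\f_q$, the variety
$Y^{(1)}=C^2\otimes\O_L$ satisfies that condition, while $Y^{(0)}$ is
supersingular. If $\alpha$ is the unit root of $C$, then Frobenius has the
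eigenvalue $\alpha^2/\sqrt q$ on $(V_\ell Y)^{(2)}$, up to a root of unity. This
is not an algebraic integer, so no $Y^{(2)}$ exists.
\end{rem}

\section{The image of $g^{(k)}$}
\label{image}

From now on $0<k<n$. The numbers $a_\tau,b_\tau$ of the introduction are formed
by reduction modulo $\gP$, and $\gP$ is called exceptional if \eqref{exc} holds.

\subsection{Tangent vectors}

Write $\sigma|\tau$ if the embedding $\sigma$ reduces to
$\tau:\O_L\rightarrow\f$. Choosing uniformizers of $L$ at the primes above $p$,
with images $\varpi_\sigma$, we get
$$
\O_L\otimes\O_K=\prod_\tau\O_K[[u]]/(e_\tau),\qquad
e_\tau=\prod_{\sigma|\tau}(u-\varpi_\sigma).
$$
Let $Y$ be a split pair over a complete noetherian local $\O_K$-algebra $R$ with
residue field $\f$. Choose bases of $H(Y^{(0)})$ and $H(Y^{(1)})$ over
$\O_L\otimes R$. Via $t_{dR}$ they give a basis of $H(Y^{(k)})$. Fix $\tau$ with
kernel in $\pi$, and put $\PP=R[[u]]^n$. For $j\in\{0,n\}$ let $w_j$ be the
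product of the $u-\varpi_\sigma$ with $\sigma|\tau$ and $\sigma\in|\Phi^{(j)}|$.

The $\tau$-parts of the Hodge filtrations of $Y^{(1)}$ and $Y^{(k)}$ have inverse
images $\F_1\subset\PP$ and $\F_k\subset\bigwedge^k\PP$. These are free over
$R[[u]]$, because the quotients are finite free over $R$. Put
$\F=w_0^{-1}\F_1$. Then
\begin{equation}
\label{lattice}
\begin{gathered}
\F_k=w_0\bigwedge\nolimits^k\F,\qquad
w_0\bigwedge\nolimits^n\F=w_n\bigwedge\nolimits^n\PP,\\
\F\subset\PP\ \text{ if }b_\tau=0,\qquad\PP\subset\F\ \text{ if }a_\tau=0.
\end{gathered}
\end{equation}
To see this, we may take for $R$ the universal deformation ring, which is flat
and reduced. Each inclusion asserts that certain elements of the free
$R$-module $R[[u]][e_\tau^{-1}]/R[[u]]$ vanish. So it can be checked at
$K$-points, and there after completing at each $u=\varpi_\sigma$. It then says
that the traces are as prescribed and that $t_{dR}$ is filtered.

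Now let $Y$ be a split pair over $\f$, and let $\T$ be its space of deformations
over $\f[\epsilon]$. Let $\theta$ be the linear map that sends $v\in\T$ to the
resulting deformation of $Y^{(k)}[\pi^\infty]$. For each $\tau$ with kernel in
$\pi$ choose the basis so that
$$
\F=\bigoplus_{i=1}^nu^{\nu_i}\f[[u]],\qquad\sum_i\nu_i=a_\tau-b_\tau.
$$
Over $\f[\epsilon]$ we use the bases that are constant for the Gauss-Manin
connection. Then $v$ is given by lattices $(1+\epsilon X)\F[\epsilon]$, one for
each $\tau$, where $X$ is a matrix over $\f((u))$, well defined modulo $\End\F$.

The basis of $H(Y^{(k)})$ that comes from $t_{dR}$ differs from the constant one
by $1+\epsilon\delta(v)$, where $\delta$ is linear in $v$. Write $X_k$ for $X$
acting on $\bigwedge^k$ as a derivation, and lift $\delta(v)$ to
$\End(\bigwedge^k\PP)$. By \eqref{lattice},
\begin{equation}
\label{kernel}
\theta(v)=0\iff X_k+\delta(v)\in\End\bigl(\textstyle\bigwedge^k\F\bigr)
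\text{ for all }\tau.
\end{equation}
At singular points it is not evident that $\delta$ vanishes; the same difficulty
is studied in~\cite{zhou}. But $\delta(v)=0$ if $v$ \emph{lifts}, by which we
mean that it is the reduction of an $\O_K[\epsilon]$-point of $\M_l$, or
equivalently of $\LM^{(1)}_\pi$. This is because $t_{dR}$ is horizontal in
characteristic zero.

\begin{lem}
\label{injective}
If $\gP$ is not exceptional, then $\theta$ is injective.
\end{lem}

\begin{proof}
Let $\theta(v)=0$ and fix $\tau$. By \eqref{kernel}, $X_k$ lies in
$\End(\bigwedge^k\PP)+\End(\bigwedge^k\F)$. For $i\neq j$ choose a set $I$ of
$k-1$ indices different from $i$ and $j$. Then $\pm X_{ij}$ is the entry of $X_k$
at $(I\cup\{i\},I\cup\{j\})$, so it has valuation at least $\min(0,\nu_i-\nu_j)$.
The diagonal entries of $X_k$ show that any $k$ of the $X_{ii}$ have their sum in
$\f[[u]]$. Hence
$$
X\in z+\End\PP+\End\F
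$$
for a scalar $z\in\f((u))$ with $kz\in\f[[u]]$. By \eqref{lattice} the trace of
$X$ is integral, so $nz\in\f[[u]]$ too.

Suppose that $z$ has a pole. Then $p$ divides $k$ and $n$, so that
$a_\tau b_\tau=0$ by hypothesis. If $b_\tau=0$, then \eqref{lattice} gives
$z\F\subset\PP$. Thus all $\nu_i\geq1$, and $a_\tau\geq n$. If $a_\tau=0$, it
gives $z\PP\subset\F$, and $a_{\tau\circ*}=b_\tau\geq n$. Both contradict the
hypothesis.

So we may take $X\in\End\PP$ for all $\tau$. Then $v$ lifts: choose an
$\O_K$-point of $\LM_\pi^{(1)}$ through the given point, and apply lifts of the
$1+\epsilon X$ to it. Therefore $\delta(v)=0$ and $X_k\in\End(\bigwedge^k\F)$.
Looking at the off-diagonal entries again we find $X\in\End\F$, that is $v=0$.
\end{proof}

The converse rests on the fact that the identity matrix has trace zero when
$p|n$. This is also the source of the non-normal Schubert varieties of
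\cite{haines,bieker}.

\begin{lem}
\label{ramified}
Suppose that $p$ divides $n$ and $k$, and that for some $\tau$ with kernel in
$\pi$ one of the following holds:
\begin{itemize}
\item[(i)] $a_\tau b_\tau>0$ and $\nu=(a_\tau-b_\tau,0,\dots,0)$,
\item[(ii)] $b_\tau=0$ and all $\nu_i\geq1$.
\end{itemize}
Then $\theta$ is not injective.
\end{lem}

\begin{proof}
We use the splitting model of~\cite{local2}. Order the $a_\tau+b_\tau$ embeddings
$\sigma|\tau$ that lie in exactly one of our two $CM$ types. Consider chains of
lattices that start with $\PP$ and make one step for each $\sigma$. The step goes
down if $\sigma\in|\Phi^{(n)}|$ and up otherwise, and the quotient is a line
bundle on which $u$ acts as $\varpi_\sigma$. These chains form an iterated
$\mathbb P^{n-1}$-bundle over $\O_K$. By flatness, taking the last member as $\F$
defines a map from it to the $\tau$-factor of $\LM^{(1)}$.

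Let $N$ be a nilpotent $n\times n$ matrix of rank one over $\f$. There is a chain
over $\f$ that ends with our $\F$ and has a member stable under $u^{-1}N$. In
case (i) begin with $\PP\supset u\PP+\ker N\subset\PP$, and afterwards change only
the first coordinate. In case (ii) descend through $u\PP+\operatorname{im}N$ and
$u\PP$. Applying $1+\epsilon u^{-1}N$ to all members from the stable one onwards
gives a chain over $\f[\epsilon]$. By smoothness it lifts to $\O_K[\epsilon]$. So
$X=u^{-1}N$, with $X=0$ at the other $\tau$, defines an element of $\T$ that
lifts.

Such matrices $N$ span all matrices of trace zero, and these include the
identity. By linearity the scalar $X=u^{-1}$ defines an element $v\neq0$ of $\T$
with $\delta(v)=0$. Since $X_k=ku^{-1}=0$, we have $\theta(v)=0$.
\end{proof}

\subsection{Fibres}

We return to arbitrary pairs.

\begin{lem}
\label{fibres}
Let $\ell\neq p$ be a prime. There is an $m$ such that the following holds
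whenever $\ell^m|l$. Let $y$ be a point of $\A_l$ with values in $\f$ or in
$\cc\supset\O$. Then $y$ has finitely many preimages in $\M_l$, and their complete
local rings are isomorphic to each other as algebras over that of $y$.
\end{lem}

\begin{proof}
Consider the noetherian scheme of triples $(Y,Z,f)$, where $Y,Z$ are points of
$\M_{\ell^2}$ and $f:Y^{(k)}\rightarrow Z^{(k)}$ is an isomorphism of polarized
abelian schemes. The locus where $f$ is given on $\ell^m$-torsion by some
$\gamma^{(k)}$, with $\O_L$-linear isomorphisms
$\gamma^{(j)}:Y^{(j)}[\ell^m]\rightarrow Z^{(j)}[\ell^m]$, is open and closed.
These loci decrease with $m$. Choose $m\geq2$ beyond which they are constant.

Let $\ell^m|l$, and let $Y,Z\in\M_l(\f)$ both map to $y$, by means of an
isomorphism $f$. By the choice of $m$ and compactness, $T_\ell f=\gamma^{(k)}$
for $\O_L$-linear isomorphisms $\gamma^{(j)}$ of Tate modules.

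\emph{We show that $f=\phi^{(k)}$ for a quasi-isogeny $\phi$.} Put
$C_j=\Hom^0_L(Y^{(j)},Z^{(j)})$. Lifting to characteristic zero shows that $C_0$
is a line over $L$. Pick $\phi^{(0)}\neq0$ in it. Then $\gamma^{(0)}$, being a
multiple of $\phi^{(0)}$, commutes with a power of Frobenius, and hence so does
$\bigwedge^k\gamma^{(1)}$. By (E1), $\gamma^{(1)}$ commutes with a further power.
By Tate's isogeny theorem, $\gamma^{(1)}\in C_1\otimes\q_\ell$.

By theorem~\ref{main}(b), $\beta\mapsto(\phi^{(0)},\beta)^{(k)}$ sends the
invertible elements of $C_1$ to $C_k$. They are Zariski dense, so this is a
polynomial map $C_1\rightarrow C_k$ defined over $L$. Consider the invertible
$\beta\in C_1\otimes_LL^{ac}$ whose image is proportional to $f$. There are some,
because $\gamma^{(1)}$ is one over a completion of $L$. By (E1) they span a single
line, which is therefore defined over $L$. So $\phi^{(k)}=zf$ for some
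quasi-isogeny $\phi$ and some $z\in L^\times$. Dividing both components of $\phi$
by $z$, we get $\phi^{(k)}=f$.

\emph{We compare the lattices.} The map $\phi^{(0)}$ identifies $Y^{(0)}$ with
$\ga_0\otimes_{\O_L}Z^{(0)}$ for a fractional ideal $\ga_0$. Apply (E3) to all
Tate modules and to the Dieudonn\'e modules. At each prime of $L$ the elementary
divisors of $\phi^{(1)}$ are equal, and their $k$th power generates
$\ga_0^{k-1}$. Hence $\ga_0=\ga^k$ for a fractional ideal $\ga$, and $\phi^{(1)}$
identifies $Y^{(1)}$ with $\ga^{k-1}\otimes_{\O_L}Z^{(1)}$. The class group is
finite, and an abelian variety has finitely many polarizations of given degree
up to isomorphism~\cite{nori}. So the fibre is finite.

\emph{We compare the deformations.} Replacing $\phi$ by
$(z^k\phi^{(0)},z^{k-1}\phi^{(1)})$ for suitable $z\in L^\times$, we may assume that
$\phi$ is prime to $p$. Write the pull backs of the polarizations of $Z$ as
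$\lambda^{(j)}\circ\alpha_j$. Then $\alpha_0\in L$ is a unit at $p$, because $\gd$
is fixed. As $f$ respects the polarizations, \eqref{psi} gives
$\alpha_0^{1-k}\bigwedge^k\alpha_1=1$. By (E1), $\alpha_1$ lies in $L$, and it too
is a unit at $p$. Therefore $\phi[p^\infty]$ identifies the deformations of the
pair $Y$ with those of the pair $Z$. By theorem~\ref{main}(c), this identification
commutes with $g^{(k)}$.

Over $\cc$, run the first argument with $C_j$ the space of all $L$-linear maps
between rational homology groups. It gives $f=\phi^{(k)}$. The map $\phi^{(0)}$
respects the Hodge structures, and by (E2) so does $\phi^{(1)}$. Finiteness
follows as before. Again $\phi$ respects the polarizations up to scalars, so it
identifies the two symmetric domains, compatibly with their maps to Siegel space.
\end{proof}

\subsection{The embedding theorem}

\begin{thm}
\label{embedding}
Let $0<k<n$.
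\begin{itemize}
\item[(a)] The morphism $g^{(k)}:\M_l\rightarrow\A_l$ is finite.
\item[(b)] If $\gP$ is not exceptional, then $g^{(k)}$ is unramified. If in
addition $l$ is as in lemma~\ref{fibres}, then $g^{(k)}$ is a finite \'etale
covering of a closed subscheme of $\A_l$.
\item[(c)] If $\gP$ is exceptional, then there are $\gd$ and $d$ for which
$g^{(k)}$ is ramified at every level $l$.
\item[(d)] If in (c) all primes of $L^+$ above $p$ split in $L$, then one can
choose $\gd$ and $d$ prime to $p$, in such a way that the closure of
$g^{(k)}(\M_l[\frac1p])$ in $\A_l$ is not normal for any $l$.
\end{itemize}
\end{thm}

\begin{proof}
(a) The fibres are finite by lemma~\ref{fibres}, as we may raise the level. For
properness, let $Y$ be a point of $\M_l$ over the fraction field of a discrete
valuation ring over $\O$, such that $Y^{(k)}$ has good reduction. An open subgroup
of inertia acts unipotently on $V_\ell Y^{(0)}$ and $V_\ell Y^{(1)}$. On the first
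it acts by scalars, hence trivially. By (E1) the same is then true of the second.
So $Y$ has potentially good reduction, and good reduction because of its level
structure. The operations, polarizations and level structures extend, and
($\diamondsuit$) is a closed condition.

(b) In characteristic zero $g^{(k)}$ is locally Satake's embedding, so it is
unramified. Let $Y\in\M_l(\f)$, and let $Y'$ be the split pair in the proof of
theorem~\ref{main}. The first order deformations of $Y$ form a subspace of the
space $\T$ of $Y'$. On it the differential of $g^{(k)}$ is $\theta$, because
$Y^{(k)}[p^\infty]={Y'}^{(k)}[\gq^\infty]$. The numbers $a,b$ of a homomorphism
$\O_{L'}\rightarrow\f$ are those of its restriction to $\O_L$. So
lemma~\ref{injective} applies, and $g^{(k)}$ is unramified.

Thus the complete local ring of $\A_l$ at a point $y$ surjects onto that of each
preimage. By lemma~\ref{fibres} all these surjections have the same kernel. The
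intersection of the kernels defines the schematic image of $g^{(k)}$ at $y$. So
$\M_l$ is \'etale over its image.

(c) Choose $\tau$ with $a_\tau b_\tau>0$, or else with $b_\tau=0$ and
$a_\tau\geq n$. Partition $|\Phi^{(n)}|-|\Phi^{(0)}|$ into sets $I_1,\dots,I_n$. In
the first case put everything into $I_1$. In the second let each $I_i$ contain
some $\sigma|\tau$. Let $A_i/\O_K$ be a polarized abelian scheme with complex
multiplication by $\O_L$, whose type arises from $|\Phi^{(0)}|$ by replacing
$\sigma\circ*$ with $\sigma$ for all $\sigma\in I_i$. Then $Y^{(1)}=\prod_iA_i$ and
any $Y^{(0)}$ form a pair. Let $Y$ be its special fibre. Here $\nu_i$ is the number
of elements of $I_i$ above $\tau$, minus the number above $\tau\circ*$. So
lemma~\ref{ramified} applies to $Y'$. If we choose $\lambda^{(1)}$ divisible by
$p$, then it lifts to every deformation over $\f[\epsilon]$. The tangent space at
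$Y$ is then all of $\T$, and $g^{(k)}$ is ramified.

(d) Choose $\pi$ to contain the kernel of $\tau$, and change $Y^{(0)}$ and the $A_i$
by isogenies so that $Y$ is split. Then $\lambda^{(k)}$ is $p$-principal
\cite[Lemma 5.1]{bueltel}, so the deformation of $Y^{(k)}$ attached to $v$ is
trivial once $\theta(v)=0$. By lemma~\ref{ramified}, applied to $Y$ itself,
$g^{(k)}$ is ramified at $Y$.

Let $\Z$ be the closure in question. Let $R_0\rightarrow R$ be the map between the
completed strict local rings of $\Z$ and $\M_l$ at this point. We claim that it is
injective on $\O_K$-points. Let $Y_1,Y_2$ be lifts of $Y$ with the same image. Since
$t_{cris}$ does not depend on the lift, they define the same filtration on
$D(Y)^{(k)}\otimes K$. By (E2) the identity of $Y$ lifts to a quasi-isogeny
$\phi:Y_1\rightarrow Y_2$. Both $\phi^{(0)}$ and $\phi^{(k)}$ are isomorphisms. By
(E3), applied to $T_p$, so is $\phi^{(1)}$. This proves the claim.

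If $\Z$ were normal, $R_0\rightarrow R$ would be a finite extension of normal
domains of the same dimension and of characteristic zero. By the claim it would
have degree one. Then $R_0=R$, and $g^{(k)}$ would be unramified at $Y$.
\end{proof}

\begin{rem}
Case (d) occurs for every $p$. Let $L$ be the compositum of $\q(\sqrt p)$ with an
imaginary quadratic field in which $p$ splits, and let $\sigma_1,\sigma_2$ be the
two embeddings that induce one given prime above $p$. Take
$$
|\Phi^{(0)}|=\{\sigma_1,\sigma_2\circ*\},\quad
|\Phi^{(n)}|=\{\sigma_1\circ*,\sigma_2\},\quad n=2p,\quad k=p.
$$
The components of the image belong to Shimura varieties of Hodge type. Their group
over $\q_p$ is the product of $\mathbb G_m$ with the Weil restriction of
$\GL_n/\mu_k$ from $\q_p(\sqrt p)$, and the stabilizer of the lattice is its
parahoric subgroup of integral points. The proof of (d) applies to the closure of
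the component through $Y$. So for ramified groups the normalization in the
construction of integral models of Hodge type cannot be omitted, however deep the
level away from $p$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ogus} P. Berthelot, A. Ogus, $F$-isocrystals and de Rham cohomology I,
Invent. Math. 72 (1983).

\bibitem{bieker} P. Bieker, T. Richarz, Normality of Schubert varieties in affine
Grassmannians, arXiv:2312.11154.

\bibitem{bueltel} O. B\"ultel, Embeddings of the complex ball into Siegel space,
arXiv:1308.2492.

\bibitem{carayol} H. Carayol, Sur la mauvaise r\'eduction des courbes de Shimura,
Compositio Math. 59 (1986).

\bibitem{dhkz} P. Daniels, P. van Hoften, D. Kim, M. Zhang, On a conjecture of
Pappas and Rapoport, arXiv:2403.19771.

\bibitem{daniels} P. Daniels, A. Youcis, Canonical integral models of Shimura
varieties of abelian type, arXiv:2402.05727.

\bibitem{lim} I. Gleason, D. G. Lim, Y. Xu, The connected components of affine
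Deligne-Lusztig varieties, arXiv:2208.07195.

\bibitem{gleason} I. Gleason, J. Louren\c{c}o, On the connectedness of $p$-adic
period domains, arXiv:2210.08625.

\bibitem{grothendieck} A. Grothendieck, Un th\'eor\`eme sur les homomorphismes de
sch\'emas ab\'eliens, Invent. Math. 2 (1966).

\bibitem{haines} T. Haines, J. Louren\c{c}o, T. Richarz, On the normality of
Schubert varieties: remaining cases in positive characteristic, arXiv:1806.11001.

\bibitem{hedayatzadeh} M. H. Hedayatzadeh, Exterior powers of Barsotti-Tate groups,
arXiv:1009.2460.

\bibitem{katz} N. Katz, Serre-Tate local moduli, in: Surfaces alg\'ebriques, Lecture
Notes in Math. 868 (1981).

\bibitem{kim} W. Kim, K. Madapusi Pera, 2-adic integral canonical models, Forum
Math. Sigma 4 (2016).

\bibitem{kisin} M. Kisin, Integral models for Shimura varieties of abelian type,
J. Amer. Math. Soc. 23 (2010).

\bibitem{zhou} M. Kisin, G. Pappas, R. Zhou, Integral models of Shimura varieties
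with parahoric level structure, II, arXiv:2409.03689.

\bibitem{youcis} K. Madapusi, A. Youcis, On canonicity for integral models of
Shimura varieties with hyperspecial level, arXiv:2604.06442.

\bibitem{milne} J. S. Milne, On the Hodge, Tate, and standard conjectures for
abelian varieties, arXiv:2612.32557.

\bibitem{moonen} B. Moonen, Models of Shimura varieties in mixed characteristics,
in: Galois representations in arithmetic algebraic geometry, Cambridge (1998).

\bibitem{moret} L. Moret-Bailly, Pinceaux de vari\'et\'es ab\'eliennes, Ast\'erisque
129 (1985).

\bibitem{nori} M. S. Narasimhan, M. V. Nori, Polarisations on an abelian variety,
Proc. Indian Acad. Sci. Math. Sci. 90 (1981).

\bibitem{oort} F. Oort, A stratification of a moduli space of abelian varieties, in:
Moduli of abelian varieties, Progr. Math. 195 (2001).

\bibitem{local1} G. Pappas, M. Rapoport, Local models in the ramified case I. The
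EL-case, J. Algebraic Geom. 12 (2003).

\bibitem{local2} G. Pappas, M. Rapoport, Local models in the ramified case II.
Splitting models, Duke Math. J. 127 (2005).

\bibitem{shtukas} G. Pappas, M. Rapoport, $p$-adic shtukas and the theory of global
and local Shimura varieties, Camb. J. Math. 12 (2024).

\bibitem{rapoport} M. Rapoport, Th. Zink, Period spaces for $p$-divisible groups,
Ann. of Math. Studies 141 (1996).

\bibitem{satake} I. Satake, Algebraic structures of symmetric domains, Iwanami
Shoten and Princeton University Press (1980).

\bibitem{tate} J. Tate, $p$-divisible groups, in: Proceedings of a conference on
local fields, Springer (1967).

\bibitem{zink} A. Vasiu, Th. Zink, Purity results for $p$-divisible groups and
abelian schemes over regular bases of mixed characteristic, Doc. Math. 15 (2010).

\bibitem{xu} Y. Xu, Normalization in integral models of Shimura varieties of Hodge
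type, arXiv:2007.01275.

\end{thebibliography}

\end{document}
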